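\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dif}{dif}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the Optimal Size of Sketches for Laplacian Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ``for each'' sketch of a graph with Laplacian $L$ is a random string from which $x^TLx$ can be estimated within a factor $1\pm\eps$, with constant probability, for any fixed $x\in\R^n$. Andoni, Chen, Krauthgamer, Qin, Woodruff and Zhang (ITCS 2016) gave sketches of $\tilde O(n/\eps)$ bits for cut queries and $\tilde O(n/\eps^{1.6})$ bits for general queries, and proved that $\Omega(n/\eps)$ bits are needed. Later work reached $\tilde O(n/\eps)$ for general queries, even with sketches that are subgraphs. We determine the optimal size of both kinds of sketch up to an absolute constant.
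\begin{enumerate}
\item For edge weights in $[1,W]$, the optimal length is $\Theta(n/\eps+n\log\log(nW))$ \emph{bits}, for cut queries and for general queries alike. Thus not even the $\log n$ bits that name an edge have to be paid.
\item If the sketch must be a graph and may fail on each query with probability $\gamma$, the optimal number of edges is $\Theta(n\cdot\min\{\eps^{-1}\sqrt{\log(1/\gamma)},\,\eps^{-2},\,n\})$. This describes the whole transition from the ``for each'' to the ``for all'' guarantee.
\end{enumerate}
\end{abstract}

\section{Introduction}

How much must be remembered about a graph in order to evaluate its Laplacian quadratic form approximately? Let $G$ be a weighted undirected graph on $n$ vertices with Laplacian $L$. We want a short random summary of $G$ that, given $x\in\R^n$, returns a value in $(1\pm\eps)x^TLx$. Queries $x\in\{0,1\}^n$ ask for the weight of a cut and are called \emph{cut queries}. Unrestricted ones are called \emph{spectral queries}. In the ``for all'' model the summary must be correct on all queries at once. In the ``for each'' model it must be correct on any fixed query with probability $9/10$.

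The ``for all'' model is well understood. The sparsifiers of Batson, Spielman and Srivastava \cite{BSS} have $O(n/\eps^2)$ edges. Andoni et al.\ \cite{ACK} proved lower bounds of $\Omega(n/\eps^2)$ edges and bits for cut queries. Carlson, Kolla, Srivastava and Trevisan \cite{CKST} raised the latter to the tight $\Omega(n\eps^{-2}\log n)$ bits when $\eps$ is not too small.

In the ``for each'' model the dependence on $1/\eps$ is only linear. For polynomially bounded weights, Andoni et al.\ \cite{ACK} obtained $n\eps^{-1}\polylog(n)$ bits for cut queries and $n\eps^{-1.6}\polylog(n)$ bits for spectral queries, together with a lower bound of $\Omega(n/\eps)$ bits. Jambulapati and Sidford \cite{JS} improved the spectral bound to $n\eps^{-1}\polylog(n)$. Chu et al.\ \cite{CGP} matched this with a reweighted subgraph, called a \emph{graphical} sketch. Graphical sketches with $O(n\eps^{-1}\log^9 n\,(\log\log n)^2)$ edges can be built in nearly linear time \cite{JSSTZ}. For an unweighted graph and a prescribed set $\mathcal K$ of queries, Lau, Wang and Zhou \cite{LWZ} deterministically obtain $O(n\eps^{-1}\log^3n\cdot\max\{1,\sqrt{\log(|\mathcal K|/n)}\})$ edges. To our knowledge these are the best bounds to date. All of them decompose the graph into expanders or short cycles, and all of them store edges by name. Both steps cost logarithmic factors.

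\subsection{Our Contributions}

Three questions remain after this line of work.
\begin{enumerate}
\item[Q1.] How many bits does a ``for each'' sketch need? Does an extra $\log n$ factor appear, as it does in the ``for all'' model?
\item[Q2.] Do spectral queries need asymptotically more space than cut queries?
\item[Q3.] How many edges does a graphical sketch need, as a function of its failure probability?
\end{enumerate}

Our main theorem answers Q1 and Q2. Throughout, $\Lambda=\log\log(4nW)$.

\begin{theorem}\label{thm:main}
Let $\eps\in[2/n,1/2]$ and $W\ge1$. Every $n$-vertex graph with edge weights in $[1,W]$ has a ``for each'' sketch for spectral queries of
\[
O(n/\eps+n\Lambda)
\]
bits. Conversely, every ``for each'' sketch for this class of graphs needs $\Omega(n/\eps+n\Lambda)$ bits, even if it answers only cut queries.
\end{theorem}

In particular, for polynomially bounded weights and $\eps\le1/\log\log n$, the size is $\Theta(n/\eps)$ bits. The sketch uses no shared randomness. The $n/\eps$ term of the lower bound is due to \cite{ACK} and the other term is easy, so the substance of the theorem is the upper bound. Our second theorem answers Q3.

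\begin{theorem}\label{thm:graph}
Let $n\ge2$, $\eps\in(0,1/2]$, $\gamma\in(0,1/10]$ and $\kappa=\min\{\eps^{-1}\sqrt{\log(1/\gamma)},\eps^{-2},n\}$. Every $n$-vertex graph with positive weights has a random reweighted subgraph with $O(n\kappa)$ edges whose Laplacian $L'$ satisfies
\[
\Pr\big[x^TL'x\in(1\pm\eps)x^TLx\big]\ge1-\gamma\qquad\text{for each }x\in\R^n.
\]
Conversely, for some unweighted graph, any random weighted graph on the same vertices with this guarantee for each $x\in\{0,1\}^n$ has $\Omega(n\kappa)$ edges in expectation.
\end{theorem}

Table~\ref{tab} compares these bounds with earlier ones. Both constructions take polynomial time. We do not match the nearly linear running times of \cite{JS,JSSTZ}, and the constant in Theorem~\ref{thm:main} is large.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Sketch & Earlier upper bound & This paper\\ \hline\hline
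cut queries, bits & $n\eps^{-1}\polylog n$ \cite{ACK} & $\Theta(n/\eps+n\log\log n)$\\
spectral queries, bits & $n\eps^{-1}\polylog n$ \cite{JS} & $\Theta(n/\eps+n\log\log n)$\\ \hline
graphical, edges, $\gamma=1/10$ & $n\eps^{-1}\polylog n$ \cite{CGP,JSSTZ} & $\Theta(n/\eps)$\\
graphical, edges, $\gamma=1/\poly(n)$ & $n\eps^{-1}\polylog n$ \cite{CGP,JSSTZ} & $\Theta(n\min\{\eps^{-1}\sqrt{\log n},\eps^{-2},n\})$\\ \hline
\end{tabular}
\caption{The ``for each'' model, for polynomially bounded weights and $\eps\ge2/n$.}\label{tab}
\end{table}

\subsection{Highlights of Our Techniques}

\subsubsection{Upper Bound on the Number of Bits}

\paragraph{Sketching the sampling error.}
In suitable coordinates the form is $y^TAy$, where $0\preceq A\preceq I$ has order $O(n)$. Sampling $n\Delta$ edges by effective resistance \cite{SS} leaves an error matrix $Z$ with $\E\|Zy\|^2=O(\|y\|^2/\Delta)$. We regard $y^TZy$ as the inner product of $y$ with the \emph{short} vector $Zy$. A random projection to $k$ dimensions estimates it with variance $O(\|y\|^4/(k\Delta))$. Taking $k=\Delta=1/\eps$ already gives a sketch of $O(n/\eps)$ numbers. Correcting a coarse approximation by a randomized estimate of the remainder is a familiar device, used for example in trace estimation \cite{MMMW}. After random rounding the remainder costs only $O(n/\eps)$ bits. The difficulty is to store the $n/\eps$ sampled edges with $O(1)$ bits each.

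\paragraph{A dictionary for electrical flows.}
A sampled edge contributes a matrix $aa^T$, where $a$ is a normalized electrical flow. We treat its two factors differently. Up to mean squared error $O(\delta)$, the right factor is the difference of two rows of a sparse matrix $T$ of norm $\poly(1/\delta)$ (Lemma~\ref{lem:dict}). We hash the rows of $T$ into $\Delta\poly(1/\delta)$ buckets. A vertex with about $\Delta$ sampled edges then records only an unordered multiset of buckets. As in a Bloom filter \cite{Bloom}, this costs $O(\log(1/\delta))$ bits per edge. The lemma combines random terminals, as used by Durfee et al.\ \cite{DGGP}, with a truncation of potentials related to the level-set arguments of Schild, Rao and Srivastava \cite{SRS}. It plays a role similar to that of effective resistance clustering \cite{AALO,PSZZ}.

\paragraph{Sharing exponents.}
To evaluate the left factor, each endpoint must know the order of magnitude of the edge's resistance. This would cost $\Lambda$ bits per edge. We slide the endpoints along much heavier edges until only $O(n)$ magnitudes need to be written down (Lemma~\ref{lem:ports}). This refines the contraction of heavy edges in \cite{ACK}, which needs a gap of $\poly(n)$ between weights. We need a gap of only $\poly(1/\delta)$, because we also control congestion.

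\paragraph{Many levels.}
One value of $\delta$ would still lose a factor depending on $\eps$. We therefore telescope over nested samples, in the spirit of multilevel Monte Carlo \cite{Giles}. Level $j$ has about $2^{-j}n/\eps$ edges, uses $\delta\approx4^{-j}$, and costs $O(j+1)$ bits per edge. Both the costs and the errors are summable, and all errors are absorbed into $Z$.

\subsubsection{Bounds on the Number of Edges}

After normalization, edge Laplacians are unit vectors in the Frobenius norm, and a query is a linear functional of norm one on them. A single call to the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett \cite{BDGL} then rounds the sampling rates with subgaussian error. Discrepancy methods were applied to sparsifiers in \cite{RR} and to graphical sketches in \cite{LWZ}. The lower bound follows the idea of \cite{ACK} of querying all cuts inside a bipartite block. We apply it to sub-blocks of side about $\log(1/\gamma)$, on which a union bound is available.

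\section{Preliminaries}

Let $G=(V,E,w)$ be a simple graph on $V=[n]$, not necessarily connected. Edges are oriented arbitrarily. We write $\one_u$ for a standard basis vector and $b_{uv}=\one_u-\one_v$, so that $L=\sum_ew_eb_eb_e^T$. The Euclidean and operator norms are both written $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\log$ is to base two. A \emph{scale} is a number $4^i$ with $i\in\mathbb Z$. A \emph{difference vector} is either zero or the difference of two standard basis vectors. All hidden constants are absolute.

\begin{definition}
A ``for each'' sketch of size $s$ consists of a randomized map from graphs to strings of at most $s$ bits, and an estimator. The estimator sees only the string, the query $x$, and $n,\eps,W$. For each $G$ and $x$, its output must lie in $(1\pm\eps)x^TLx$ with probability at least $9/10$.
\end{definition}

\begin{fact}[\cite{BSS}]\label{f:bss}
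For $\eps\in(0,1]$, one can find in polynomial time a reweighted subgraph of $G$ with $O(n/\eps^2)$ edges whose Laplacian $L'$ satisfies $L\preceq L'\preceq(1+\eps)L$.
\end{fact}

The next fact combines Kirchhoff's spanning tree formula for currents with Wilson's algorithm, in the graph obtained by identifying the vertices of $C$.

\begin{fact}[{\cite[Chapter 4]{LP}}]\label{f:lerw}
Let $C$ be a set of vertices meeting every component of a weighted graph. Run the weighted random walk from $u$ until it hits $C$, and erase its loops. The expected signed number of times the resulting simple path crosses an edge $g$ equals the current on $g$ in the unit electrical flow from $u$ to the grounded set $C$.
\end{fact}

For $k$ a power of two, a $k\times d$ \emph{CountSketch} matrix \cite{CCF} has one nonzero entry in each column $i$, a sign $\sigma(i)$ in row $h(i)$. Here $\sigma$ and $h$ are independent, and each is a $4$-wise independent uniform hash function. The matrix is described by $O(\log(2kd))$ bits. The following is standard, and follows by expanding the square.

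\begin{fact}\label{f:cs}
If $S$ is a CountSketch matrix with $k$ rows, then for fixed $z,z'$ we have $\E\ip{Sz}{Sz'}=\ip z{z'}$ and $\Var\ip{Sz}{Sz'}\le2\|z\|^2\|z'\|^2/k$.
\end{fact}

\begin{fact}\label{f:count}
At most $\binom{2d+s}{s}$ vectors in $\mathbb Z^d$ have $\ell_1$ norm at most $s$. Given $d$ and $s$, such a vector can therefore be stored in $O(s\log(2+d/s))$ bits.
\end{fact}

Projecting and then rounding at random is a standard way to compress inner products (see, e.g., \cite{AK}). We need the following version.

\begin{lemma}\label{lem:code}
A vector $z\in\R^d$ has a randomized self-delimiting encoding of expected length $O(\|z\|^2/\eps^2+\log(2d))$ whose decoding $\hat z$ satisfies $\E\hat z=z$ and $\Var\ip{\hat z}{z'}\le3\eps^2\|z'\|^2$ for every $z'$.
\end{lemma}
\begin{proof}
Let $k$ be the least power of two that is at least $1+\|z\|^2/\eps^2$, and let $S$ be a $k\times d$ CountSketch matrix. Round each entry of $Sz$ to an adjacent multiple of $\eps$, independently and without bias, obtaining $\zeta$. Store $k$, the description of $S$, and the entries of $\zeta/\eps$ in signed unary. Since $\E\|\zeta\|_1\le\sqrt k\|z\|+k\eps\le2k\eps$, the expected length is $O(k+\log(2d))$. Put $\hat z=S^T\zeta$. Given $S$, the value $\ip{\hat z}{z'}=\ip\zeta{Sz'}$ has mean $\ip{Sz}{Sz'}$ and variance at most $\eps^2\|Sz'\|^2$. Now apply Fact~\ref{f:cs}.
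\end{proof}

\section{Laplacian Matrices, ``For Each'' Model}\label{sec:bits}

This section proves Theorem~\ref{thm:main}. Section~\ref{sec:ref} fixes coordinates. Sections~\ref{sec:ports} and~\ref{sec:dict} approximate the left and right factors of an edge, Section~\ref{sec:sketch} assembles the sketch, and Section~\ref{sec:lb} gives the lower bound.

\subsection{A Reference Graph}\label{sec:ref}

Assume $E\neq\emptyset$. Apply Fact~\ref{f:bss} with accuracy $1$, and replace each resulting weight $c$ by the least scale that is at least $\max\{c,1\}$. Call the new graph $H$ and its weights $c_g$. It has $N=O(n)$ edges. The new weight of $g$ is at most $4(c+w_g)$, and $c\le2nW$, so
\[
L\preceq L_H\preceq12L,\qquad 1\le c_g\le8nW .
\]
In particular $G$ and $H$ have the same components. We use the letter $e$ for edges of $G$ and $g$ for edges of $H$.

Let $B$ be the $N\times n$ matrix with rows $\sqrt{c_g}\,b_g^T$. For a query $x$ we always write $y=Bx$, so that $\|y\|^2\le12x^TLx$. For $u,v$ in the same component, let $f_{uv}=BL_H^+b_{uv}\in\im B$. Then
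\begin{equation}\label{eq:f}
\ip{f_{uv}}{Bx}=x_u-x_v ,
\end{equation}
and $\|f_{uv}\|^2$ is the effective resistance between $u$ and $v$ in $H$. For $u\ne v$ it lies in $[1/(8n^2W),n]$. For $e\in E$, let $\rho_e$ be the least scale that is at least $\|f_e\|^2$, and define
\[
a_e=f_e/\sqrt{\rho_e},\qquad \ell_e=w_e\rho_e,\qquad A=\sum_e\ell_ea_ea_e^T=BL_H^+LL_H^+B^T .
\]
These satisfy
\begin{equation}\label{eq:A}
y^TAy=x^TLx,\qquad 0\preceq A\preceq I,\qquad\|a_e\|\le1,\qquad\sum_e\ell_e\le4\tr A\le4n .
\end{equation}
Each $c_g$ and each $\rho_e$ can be named in $O(\Lambda)$ bits.

We cannot afford to store $H$. We store only its \emph{skeleton}: for each vertex $v$ in turn, its number of neighbors in $H$ in unary, followed by the list of nonzero entries $B_{g,v}=\pm\sqrt{c_g}$. This takes $O(n\Lambda)$ bits. The skeleton does not say which two entries belong to the same edge.

\begin{observation}\label{obs}
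Suppose each edge $g$ of $H$ has a label that describes a vector $z_g$, and the label is written next to both skeleton entries of $g$. Then the estimator can compute $\sum_gy_gz_g$, because this equals $\sum_vx_v\sum_{g\ni v}B_{g,v}z_g$.
\end{observation}

\subsection{Reducing the Number of Scales}\label{sec:ports}

A \emph{port} is a pair $(v,\rho)$ of a vertex and a scale. For a set $P$ of ports, let $\xi_P(x)\in\R^P$ have entry $x_v/\sqrt\rho$ at $(v,\rho)$. In this subsection and the next, $\delta\le1/2$ is a power of two.

\begin{lemma}\label{lem:ports}
There are a set $P$ of $O(n\log(1/\delta))$ ports, and for each $e\in E$ a vector $p_e\in\R^N$ and a difference vector $r_e\in\R^P$, such that:
\begin{enumerate}
\item[(a)] $\ip{p_e}{Bx}=\ip{r_e}{\xi_P(x)}$ for all $x$;
\item[(b)] $\|a_e-p_e\|\le2\delta$ for all $e$, and $\sum_e\ell_e\ip{a_e-p_e}z^2\le4\delta\|z\|^2$ for all $z\in\R^N$;
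\item[(c)] given the skeleton, $P$ can be stored in $O(n+\delta n\Lambda)$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a scale $\rho$ for which $E_\rho=\{e:\rho_e=\rho\}$ is nonempty. Let $\mu_\rho(u)$ be the sum of $\ell_e$ over the edges of $E_\rho$ at $u$. By \eqref{eq:A}, $\sum_{\rho,u}\mu_\rho(u)\le8n$. Call an edge $g$ of $H$ \emph{heavy} if $c_g\rho>\delta^{-4}$, \emph{light} if $c_g\rho<\delta^4$, and \emph{medium} otherwise. Put $\lambda_{g,\rho}=(c_g\rho)^{-1/2}$. For fixed $g$, summing geometric series gives
\begin{equation}\label{eq:geo}
\sum_{\rho:\ g\text{ heavy}}\lambda_{g,\rho}\le2\delta^2,\qquad\sum_{\rho:\ g\text{ light}}c_g\rho\le2\delta^4 .
\end{equation}

\emph{Construction.} A \emph{cluster} is a component, possibly a single vertex, of the graph of heavy edges. In each cluster choose a spanning tree of heavy edges. Root it at a vertex incident to a medium edge if the cluster has one, and arbitrarily otherwise. A non-root vertex $v$ with parent edge $g$ gets the charge $\delta\mu_\rho(v)+\lambda_{g,\rho}$. Process the non-root vertices from the leaves upward. Let $X(v)$ be the charge of $v$ plus the sum of $X(v')$ over its unmarked children $v'$, and \emph{mark} $v$ if $X(v)>1$. Each charge is counted by at most one marked vertex. By \eqref{eq:geo}, the number of marks over all scales is therefore at most $8\delta n+2\delta^2N=O(\delta n)$.

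Let $\pi_\rho(u)$ be the nearest ancestor of $u$, possibly $u$ itself, that is marked or is the root. For $e=uv\in E_\rho$, put $p_e=f_{\pi_\rho(u)\pi_\rho(v)}/\sqrt\rho$. Let $r_e=\one_{(\pi_\rho(u),\rho)}-\one_{(\pi_\rho(v),\rho)}$ if $\pi_\rho(u)\ne\pi_\rho(v)$, and $r_e=0$ otherwise. Call a port $(v,\rho)$ \emph{regular} if some edge $g$ of $H$ at $v$ has $\delta^4\le c_g\rho\le\delta^{-4}$. Let $P$ consist of the regular ports and the ports in the support of some $r_e$. Then (a) follows from \eqref{eq:f}.

\emph{Proof of (b).} Let $Q_\rho(u)$ be the tree path from $u$ to $\pi_\rho(u)$. Suppose it is nonempty, and let $v$ be its last vertex before $\pi_\rho(u)$. Then $v$ is unmarked and $\sum_{g\in Q_\rho(u)}\lambda_{g,\rho}\le X(v)\le1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:path}
\frac{(x_u-x_{\pi_\rho(u)})^2}{\rho}\le\Big(\sum_{g\in Q_\rho(u)}\lambda_{g,\rho}|y_g|\Big)^2\le\sum_{g\in Q_\rho(u)}\lambda_{g,\rho}\,y_g^2 .
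\end{equation}
The right side is at most $\delta^2\|y\|^2$, so $|\ip{a_e-p_e}y|\le2\delta\|y\|$. Next, let $g$ be the parent edge of a vertex $v$. If $g\in Q_\rho(u)$, then $v$ is unmarked and $X(v)$ includes the charge of $u$. Hence $\sum_{u:\,g\in Q_\rho(u)}\mu_\rho(u)\le1/\delta$. With \eqref{eq:path} and \eqref{eq:geo} this gives
\[
\sum_e\ell_e\ip{a_e-p_e}y^2\le2\sum_{\rho,u}\mu_\rho(u)\sum_{g\in Q_\rho(u)}\lambda_{g,\rho}\,y_g^2\le\frac2\delta\cdot2\delta^2\|y\|^2 .
\]
Both bounds hold for every $y\in\im B$. Since $a_e-p_e\in\im B$, they imply (b).

\emph{Proof of (c).} There are $O(N\log(1/\delta))$ regular ports, and the skeleton determines them. Consider any other port $(v,\rho)\in P$. Either $v$ is marked, or $v$ is the root of a cluster that contains a mark, or $v$ is the root of a cluster $K$ without marks. The first two cases account for $O(\delta n)$ ports. In the third case $\pi_\rho$ is constant on $K$, so some $e\in E_\rho$ has exactly one endpoint in $K$. Applying \eqref{eq:f} to the indicator vector $\one_K$ gives
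\[
1=\ip{f_e}{B\one_K}^2\le\rho\|B\one_K\|^2=\sum_{g\text{ leaving }K}c_g\rho .
\]
No edge leaving $K$ is heavy. None is medium, since otherwise $(v,\rho)$ would be regular by the choice of root. At each scale an edge leaves at most two clusters, so by \eqref{eq:geo} the third case accounts for at most $4\delta^4N$ ports. Thus $P$ has $O(\delta n)$ irregular ports. For each vertex we store their number in unary and then name their scales.
\end{proof}

\subsection{A Dictionary for Electrical Flows}\label{sec:dict}

\begin{lemma}\label{lem:dict}
There are a matrix $T$ with $N$ columns and difference vectors $d_e$, $e\in E$, such that, with $q_e=T^Td_e$:
\begin{enumerate}
\item[(a)] every column of $T$ has at most $\delta^{-7}$ nonzero entries, each an integer multiple of $\delta^8$ of absolute value at most $\delta^{-4}$;
\item[(b)] $\|T\|\le\delta^{-9}$;
\item[(c)] $\|q_e\|\le2$ for all $e$, and $\sum_e\ell_e\|a_e-q_e\|^2=O(\delta n)$.
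\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mu(u)=1+\sum_{e\ni u}\ell_e$, so that $\sum_u\mu(u)\le9n$.

\emph{Step 1: grounding.} Let $C_0$ contain one vertex from each component. Let $C_1$ contain each vertex independently with probability $\delta$, and put $C=C_0\cup C_1$. Let $\Gamma$ be the inverse of the principal submatrix of $L_H$ on $V\setminus C$, padded with zeros to order $n$. Define
\[
\phi_u=B\Gamma\one_u\in\R^N,\qquad F_g=c_g\Gamma b_g\in\R^V .
\]
By symmetry of $\Gamma$ we have $F_g(u)=\sqrt{c_g}\,\phi_u(g)$, and this is the current on $g$ in the unit electrical flow in $H$ from $u$ to $C$. The function $F_g$ vanishes on $C$, and
\begin{equation}\label{eq:green}
h^TL_HF_g=c_g\,b_g^Th\qquad\text{for every $h\in\R^V$ that vanishes on $C$.}
\end{equation}

By Fact~\ref{f:lerw}, $|F_g(u)|\le1$. By the same fact, $\sum_g|F_g(u)|$ is at most the expected number of distinct vertices that the walk from $u$ visits before it hits $C$. The unstopped walk is independent of $C_1$, and each new vertex lies in $C_1$ with probability $\delta$. So the average of this number over $C_1$ is at most $1/\delta$. By Markov's inequality, with probability at least $1/3$ we have
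\begin{equation}\label{eq:C}
|C_1|\le3\delta n,\qquad\sum_u\mu(u)\sum_g|F_g(u)|\le27n/\delta .
\end{equation}
Fix such a set $C_1$.

Let $\Pi=B\Gamma B^T$. This is the orthogonal projection onto $\{Bx:x\text{ vanishes on }C\}$, which has dimension $n-|C|$ and hence codimension at most $|C_1|$ in $\im B$. For $e=uv$ we have $\Pi f_e=\phi_u-\phi_v$. Since $\sum_ew_ef_ef_e^T=A\preceq I$ and every $f_e$ lies in $\im B$,
\begin{equation}\label{eq:err1}
\sum_{e=uv}w_e\|f_e-(\phi_u-\phi_v)\|^2\le|C_1|\le3\delta n .
\end{equation}

\emph{Step 2: truncating and rounding the currents.} Call a pair $(u,g)$ \emph{large} if $|F_g(u)|>\delta$. Call a vertex, or an edge of $H$, \emph{busy} if it belongs to more than $\delta^{-3}$ large pairs. By \eqref{eq:C}, the sum of $\mu(u)$ over all large pairs $(u,g)$ is at most $27n/\delta^2$. Therefore
\begin{equation}\label{eq:busy}
\#\{\text{busy }g\}\le27\delta n,\qquad\sum_{u\text{ busy}}\mu(u)\le27\delta n .
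\end{equation}

For busy $g$ put $\tilde F_g=0$. Otherwise put $\tilde F_g=\theta\circ F_g$, with $\theta$ defined on the values of $F_g$ as follows. Set $\theta=0$ on $[-\delta,\delta]$. Let $z_1<\dots<z_s$ be the values of $F_g$ above $z_0=\delta$, so that $s\le\delta^{-3}$, and set
\[
\theta(z_i)=\theta(z_{i-1})+\delta^4\lfloor(z_i-z_{i-1})/\delta^4\rfloor .
\]
Treat the values below $-\delta$ symmetrically. On the values of $F_g$, both $\theta(z)$ and $z-\theta(z)$ are nondecreasing, and $|z-\theta(z)|\le\delta+\delta^{-3}\delta^4=2\delta$.

Write $h_g=F_g-\tilde F_g$. For every $g$, busy or not, the following hold.
\begin{enumerate}
\item[(i)] $\tilde F_g(u)$ is a multiple of $\delta^4$ in $[-1,1]$. It is zero unless $(u,g)$ is large and $g$ is not busy.
\item[(ii)] For all $u,v$, both $\tilde F_g(u)-\tilde F_g(v)$ and $h_g(u)-h_g(v)$ lie between $0$ and $F_g(u)-F_g(v)$.
\item[(iii)] $h_g$ vanishes on $C$ and $\|h_g\|_\infty\le1$. If $g$ is not busy, then $\|h_g\|_\infty\le2\delta$.
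\end{enumerate}
Using $L\preceq L_H$, then (ii) on each edge of $H$, and then \eqref{eq:green}, we get
\[
h_g^TLh_g\le h_g^TL_Hh_g\le h_g^TL_HF_g\le2c_g\|h_g\|_\infty .
\]
Define $\tilde\phi_u(g)=\tilde F_g(u)/\sqrt{c_g}$. By (iii) and \eqref{eq:busy},
\[
\sum_{e=uv}w_e\|(\phi_u-\phi_v)-(\tilde\phi_u-\tilde\phi_v)\|^2=\sum_g\frac{h_g^TLh_g}{c_g}\le4\delta N+54\delta n .
\]
Together with \eqref{eq:err1} and the definitions of $a_e$ and $\ell_e$, this gives
\begin{equation}\label{eq:err2}
\sum_{e=uv}\ell_e\big\|a_e-(\tilde\phi_u-\tilde\phi_v)/\sqrt{\rho_e}\big\|^2=O(\delta n).
\end{equation}

\emph{Step 3: the matrix.} The matrix $T$ has a row $t_{u,\rho}$ for each non-busy vertex $u$ and each $\rho\in\{\rho_e:e\in E\}$, given by
\[
t_{u,\rho}(g)=\begin{cases}\tilde F_g(u)/\sqrt{c_g\rho}&\text{if }\delta^8\le c_g\rho\le\delta^{-8},\\0&\text{otherwise.}\end{cases}
\]
By (i), a column has at most $\delta^{-3}(8\log(1/\delta)+1)\le\delta^{-7}$ nonzero entries. In each of them, $1/\sqrt{c_g\rho}$ is a power of two in $[\delta^4,\delta^{-4}]$. This proves (a). A row has at most $\delta^{-3}$ nonzero entries, so rows have $\ell_1$ norm at most $\delta^{-7}$, while columns have $\ell_1$ norm at most $\delta^{-11}$. The product of these two bounds is an upper bound on $\|T\|^2$, which proves (b).

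If $e$ has a busy endpoint, put $d_e=0$. By \eqref{eq:busy}, such edges contribute at most $27\delta n$ to the sum in (c). For any other edge $e=uv$, write $\rho=\rho_e$ and choose $d_e$ so that $q_e=t_{u,\rho}-t_{v,\rho}$. This vector agrees with $(\tilde\phi_u-\tilde\phi_v)/\sqrt\rho$ except possibly in two kinds of coordinate.
\begin{itemize}
\item Suppose $c_g\rho<\delta^8$. By (ii),
\[
|\tilde F_g(u)-\tilde F_g(v)|\le|F_g(u)-F_g(v)|\le\sqrt{c_g}\,\|\Pi f_e\|\le\sqrt{c_g\rho}<\delta^4 .
\]
By (i) the left side is zero, so these coordinates cause no error.
\item Among the coordinates with $c_g\rho>\delta^{-8}$, at most $2\delta^{-3}$ are nonzero in $(\tilde\phi_u-\tilde\phi_v)/\sqrt\rho$, and each has square at most $4\delta^8$. The squared error is at most $8\delta^5$.
\end{itemize}
With \eqref{eq:err2} and $\sum_e\ell_e\le4n$, this bounds the sum in (c). Finally, reset $d_e$ to zero whenever $\|q_e\|>2$. Since $\|a_e\|\le1$, doing so only decreases the error.
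\end{proof}

\subsection{The Sketching Algorithm}\label{sec:sketch}

Assume that $\eps\le1/4$ is a power of two. Let $J=\lceil\log\log(1/\eps)\rceil$, and for $0\le j\le J$ put
\[
\Delta_j=2^{-j}/\eps\ge1,\qquad m_j=4n\Delta_j,\qquad
\delta_j=\begin{cases}4^{-j-1}&j<J,\\ \eps&j=J,\end{cases}\qquad
k_j=\begin{cases}\Delta_j\delta_j^{-20}&j<J,\\ \eps^{-2}&j=J.\end{cases}
\]
Apply Lemma~\ref{lem:ports} with $\delta_j$ to obtain $P_j,p_e^j,r_e^j$ for $j\le J$. Apply Lemma~\ref{lem:dict} with $\delta_j$ to obtain $T_j,d_e^j,q_e^j$ for $j<J$. By \eqref{eq:A} and Lemma~\ref{lem:ports}(b),
\begin{equation}\label{eq:p}
\|p_e^j\|\le2,\qquad\sum_e\ell_e\ip{p_e^j}z^2\le6\|z\|^2\quad\text{for all }z\in\R^N .
\end{equation}

Draw independent samples $e_1,\dots,e_{m_0}$. Each equals $e\in E$ with probability $\ell_e/(4n)$, and with the remaining probability it is a dummy on which all functions of an edge are zero. For a scalar-, vector- or matrix-valued function $\Phi$ on $E$, define
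\[
\avg_j(\Phi)=\frac1{\Delta_j}\sum_{i\le m_j}\Phi_{e_i},\qquad\dif_j(\Phi)=\avg_j(\Phi)-\avg_{j+1}(\Phi)\quad(j<J).
\]
Then $\E\avg_j(\Phi)=\sum_e\ell_e\Phi_e$ and $\E\dif_j(\Phi)=0$. Also $\dif_j(\Phi)=\Delta_j^{-1}\sum_{i\le m_j}\pm\Phi_{e_i}$, with the minus sign exactly for $i\le m_{j+1}$. By independence, both $X=\avg_j(\Phi)$ and $X=\dif_j(\Phi)$ satisfy
\begin{equation}\label{eq:mom}
\E\|X-\E X\|_F^2\le\frac1{\Delta_j}\sum_e\ell_e\|\Phi_e\|_F^2 .
\end{equation}
We split $A$ into the $N\times N$ matrices
\[
D_j=\dif_j\big(p^j(q^j)^T\big)\quad(j<J),\qquad D_J=\avg_J\big(p^J(p^J)^T\big),\qquad Z=A-\sum_{j\le J}D_j .
\]

\medskip\noindent{\bf Sketching.}
Draw independent CountSketch matrices $S_0,\dots,S_J$ and $S_*$, where $S_j$ has $k_j$ rows and $S_*$ has $\eps^{-2}$ rows. The sketch consists of the following.
\begin{enumerate}
\item The skeleton and the port sets $P_0,\dots,P_J$.
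\item The $k_j\times|P_j|$ integer matrices
\[
M_j=\Delta_j\,S_j\dif_j\big(d^j(r^j)^T\big)\quad(j<J),\qquad M_J=S_J\sum_{i\le m_J}\one_i\,(r^J_{e_i})^T .
\]
\item For each edge $g$ of $H$, a label containing column $g$ of $S_*$ and column $g$ of each $S_jT_j$, $j<J$.
\item For each edge $g$ of $H$, a label containing an independent encoding, by Lemma~\ref{lem:code}, of the vector $S_*Z^T\one_g$. Let $\hat z_g$ be its decoding.
\end{enumerate}
Labels are written as in Observation~\ref{obs}.

\medskip\noindent{\bf Estimation.}
Given $x$, compute $\xi_j=\xi_{P_j}(x)$ for each $j$. Use Observation~\ref{obs} to compute $S_jT_jy$, $S_*y$ and $\sum_gy_g\hat z_g$. Return $I_G=I_*+\sum_{j\le J}I_j$, where
\[
I_j=\frac{\ip{M_j\xi_j}{S_jT_jy}}{\Delta_j}\quad(j<J),\qquad I_J=\frac{\|M_J\xi_J\|^2}{\Delta_J},\qquad I_*=\Big\langle\sum_gy_g\hat z_g,\ S_*y\Big\rangle .
\]

Both the accuracy and the size depend on the remainder $Z$ being small.

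\begin{lemma}\label{lem:Z}
We have $\E\|Z\|_F^2=O(\eps n)$, and $\E\|Z^Ty\|^2=O(\|y\|^2)$ for each fixed $y$.
\end{lemma}
\begin{proof}
By telescoping, $Z=Z_*+\sum_{j\le J}Z_j$, where
\begin{gather*}
Z_*=A-\avg_0(aa^T),\qquad Z_j=\dif_j\big(aa^T-p^j(q^j)^T\big)\quad(j<J),\\
Z_J=\avg_J\big(aa^T-p^J(p^J)^T\big).
\end{gather*}
The matrix $Z_*$ has mean zero. By \eqref{eq:mom} and \eqref{eq:A}, $\E\|Z_*\|_F^2\le4\eps n$ and $\E\|Z_*^Ty\|^2\le\eps\|y\|^2$.

Let $j<J$, and omit superscripts. Again $\E Z_j=0$. From $aa^T-pq^T=a(a-q)^T+(a-p)q^T$ we get $\|a_ea_e^T-p_eq_e^T\|_F\le\|a_e-q_e\|+4\delta_j$. So \eqref{eq:mom} and Lemma~\ref{lem:dict}(c) give
\[
\E\|Z_j\|_F^2=O(\delta_jn/\Delta_j)=O(2^{-j}\eps n).
\]
By \eqref{eq:mom}, \eqref{eq:A} and \eqref{eq:p},
\[
\E\|Z_j^Ty\|^2\le\frac1{\Delta_j}\sum_e\ell_e\big\|\ip{a_e}ya_e-\ip{p_e}yq_e\big\|^2=O(\|y\|^2/\Delta_j).
\]

For $j=J$, the same two computations with $p$ in place of $q$ bound the centered matrix $Z'=Z_J-\E Z_J$. They give $\E\|Z'\|_F^2=O(\eps^2n/\Delta_J)$ and $\E\|Z'y\|^2=O(\|y\|^2/\Delta_J)$. The mean $\E Z_J$ is symmetric. By Cauchy--Schwarz, Lemma~\ref{lem:ports}(b), \eqref{eq:A} and \eqref{eq:p},
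\[
|z^T(\E Z_J)z|=\Big|\sum_e\ell_e\ip{a_e-p_e}z\ip{a_e+p_e}z\Big|=O(\sqrt\eps\,)\|z\|^2 .
\]
Hence $\|\E Z_J\|^2=O(\eps)$ and $\|\E Z_J\|_F^2=O(\eps N)$.

Now add the terms using the triangle inequality for root mean squares. The sums $\sum_j2^{-j/2}$ and $\sum_{j\le J}\Delta_j^{-1/2}$ are both $O(1)$, the latter because $\Delta_J\ge1$.
\end{proof}

\begin{lemma}[Accuracy]\label{lem:acc}
For each $x$, we have $\E I_G=x^TLx$ and $\Var\,I_G=O(\eps^2)(x^TLx)^2$.
\end{lemma}
\begin{proof}
Condition on the samples $e_i$. The terms of $I_G$ are then independent. We compute the conditional mean of each, and the expectation of its conditional variance.

For $j<J$, let $\eta_j=\dif_j(\ip{p^j}yd^j)$. Lemma~\ref{lem:ports}(a) gives $M_j\xi_j/\Delta_j=S_j\eta_j$. By Fact~\ref{f:cs}, $I_j$ has conditional mean $\ip{\eta_j}{T_jy}=y^TD_jy$ and conditional variance at most $2\|\eta_j\|^2\|T_jy\|^2/k_j$. By \eqref{eq:mom} and \eqref{eq:p}, $\E\|\eta_j\|^2\le12\|y\|^2/\Delta_j$. The expected conditional variance is thus at most
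\[
\frac{24\,\delta_j^{-18}\|y\|^4}{\Delta_jk_j}=\frac{24\,\delta_j^2\|y\|^4}{\Delta_j^2}=O(4^{-j}\eps^2\|y\|^4).
\]

Let $\eta_J=(\ip{p^J_{e_i}}y)_{i\le m_J}$, so that $M_J\xi_J=S_J\eta_J$. Then $I_J$ has conditional mean $\|\eta_J\|^2/\Delta_J=y^TD_Jy$ and conditional variance at most $2\eps^2(y^TD_Jy)^2$. By \eqref{eq:mom} and \eqref{eq:p}, the variable $y^TD_Jy=\avg_J(\ip{p^J}y^2)$ has mean at most $6\|y\|^2$ and variance at most $24\|y\|^4$. So the expected conditional variance is $O(\eps^2\|y\|^4)$.

Finally, given $S_*$ as well, $I_*$ has mean $\ip{S_*Z^Ty}{S_*y}$. Its variance is then at most $3\eps^2\|y\|^2\|S_*y\|^2$, because the encodings are independent. Averaging over $S_*$ with Fact~\ref{f:cs}, we see that $I_*$ has conditional mean $y^TZy$ and conditional variance at most $3\eps^2\|y\|^4+2\eps^2\|Z^Ty\|^2\|y\|^2$. By Lemma~\ref{lem:Z}, this has expectation $O(\eps^2\|y\|^4)$.

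For every outcome of the samples, the conditional means add up to $y^TAy=x^TLx$. Hence $\Var\,I_G$ is the sum of the expected conditional variances, which is $O(\eps^2\|y\|^4)$. It remains to recall that $\|y\|^2\le12x^TLx$.
\end{proof}

\begin{lemma}[Size]\label{lem:size}
The expected length of the sketch is $O(n/\eps+n\Lambda)$ bits.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ports}(c) and $\sum_j\delta_j\le1$, the first item takes $O(n\Lambda+nJ)$ bits.

In the second item, the absolute values of the entries of $M_j$ sum to at most $4m_j$. This is because each sample contributes an outer product with entrywise $\ell_1$ norm at most $4$, and multiplication by $S_j$ does not increase $\ell_1$ norms. By Fact~\ref{f:count}, $M_j$ takes $O(m_j\log(2+k_j|P_j|/m_j))$ bits. For $j<J$ we have $k_j|P_j|/m_j=O(\delta_j^{-21})$, so these levels together take
\[
\sum_{j<J}O\big((j+1)2^{-j}n/\eps\big)=O(n/\eps)
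\]
bits. Level $J$ takes $O(m_J\log(1/\eps))=O(n/\eps)$ bits, since $2^J\ge\log(1/\eps)$.

For $j<J$ we have $1/\delta_j\le4^J\le4\log^2(1/\eps)$. By Lemma~\ref{lem:dict}(a), a column of $S_jT_j$ has $\polylog(1/\eps)$ nonzero entries, and the position and value of each take $O(\log(1/\eps))$ bits. The third item therefore takes $n\polylog(1/\eps)=O(n/\eps)$ bits.

By Fact~\ref{f:cs}, $\E\sum_g\|S_*Z^T\one_g\|^2=\E\|Z\|_F^2$. By Lemmas~\ref{lem:code} and~\ref{lem:Z}, the fourth item has expected length $O(\eps n/\eps^2+N\log(1/\eps))=O(n/\eps)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Run the construction with a power of two in $[\eps/(2c),\eps/c]$ in place of $\eps$, for a large constant $c$. By Lemma~\ref{lem:acc} and Chebyshev's inequality, a fixed query fails with probability at most $1/20$. If the length exceeds $20$ times the bound of Lemma~\ref{lem:size}, output the empty string instead. This happens with probability at most $1/20$.
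\end{proof}

The bound extends to symmetric diagonally dominant matrices $M$ with integer entries of absolute value at most $W$, by the standard doubling reduction (see \cite{ACK}). Indeed, $x^TMx$ is a sum of terms $|M_{uv}|(x_u\pm x_v)^2$ and $s_ux_u^2$ with integers $0\le s_u\le W$. So $2x^TMx$ is the Laplacian form, at $(x,-x,0)$, of a graph on $2n+1$ vertices with weights in $[1,W]$.

\subsection{A Matching Lower Bound}\label{sec:lb}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Andoni et al.\ \cite[Section 4.1.4]{ACK} prove that for $\eps\in[2/n,1/2]$, a sketch that answers each cut query on unweighted graphs with probability $9/10$ needs $\Omega(n/\eps)$ bits. It remains to prove $\Omega(n\Lambda)$. We may assume that $nW$ exceeds a large constant, as otherwise $n\Lambda=O(n/\eps)$.

Let $h=\lfloor n/2\rfloor$ and $R=1+\lfloor\log_4(hW)\rfloor$. Take $h$ left vertices and $h$ right vertices. For each left vertex $u$, draw $i_u\in\{0,\dots,R-1\}$ independently and uniformly. Join $u$ to the first $\min\{4^{i_u},h\}$ right vertices, by edges of equal weight whose total is $4^{i_u}$. All weights lie in $[1,W]$. The intervals $[\frac12 4^i,\frac32 4^i]$ are disjoint, so the cut query $\{u\}$ reveals $i_u$ with probability at least $9/10$. By Fano's inequality, the sketch has mutual information at least $0.9\log R-1$ with $i_u$. Since the $i_u$ are independent, the entropy of the sketch is at least $h(0.9\log R-1)=\Omega(n\Lambda)$.
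\end{proof}

\section{Graphical Sketches, from ``For Each'' to ``For All''}

This section proves Theorem~\ref{thm:graph}. It does not depend on Section~\ref{sec:bits}.

\subsection{The Sketching Algorithm}

\begin{fact}[Gram--Schmidt walk \cite{BDGL}]\label{f:gs}
There are an absolute constant $\sigma$ and a randomized polynomial-time algorithm with the following property. Given vectors $v_1,\dots,v_m$ of Euclidean norm at most $1$ and $\chi^0\in[-1,1]^m$, it returns $\chi\in\{\pm1\}^m$ such that $Y=\sum_i(\chi_i-\chi_i^0)v_i$ satisfies $\E\exp\ip\theta Y\le\exp(\sigma^2\|\theta\|^2/2)$ for all $\theta$.
\end{fact}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:graph}]
The graph itself gives $O(n^2)$ edges, and Fact~\ref{f:bss} gives $O(n/\eps^2)$. For the remaining bound, put $t=\sigma\sqrt{\ln(4/\gamma)}$ and
\[
v_e=\sqrt{w_e}\,(L^+)^{1/2}b_e,\qquad U_e=\frac{v_ev_e^T}{\|v_e\|^2},\qquad\alpha_e=\frac t\eps\|v_e\|^2 .
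\]
Then $\|U_e\|_F=1$ and $\sum_e\alpha_e\le nt/\eps$. Apply Fact~\ref{f:gs} to the unit vectors $(U_e,1)/\sqrt2\in\R^{n\times n}\oplus\R$, with $\chi^0_e=2(\alpha_e-\lfloor\alpha_e\rfloor)-1$. The numbers $z_e=\lfloor\alpha_e\rfloor+(1+\chi_e)/2$ are nonnegative integers, and $\sum_e(z_e-\alpha_e)(U_e,1)=Y/\sqrt2$. For each unit vector $\theta$, the subgaussian tail bound gives
\begin{equation}\label{eq:tail}
\Pr\Big[\Big|\sum_e(z_e-\alpha_e)\ip\theta{(U_e,1)}\Big|>t\Big]\le2e^{-t^2/\sigma^2}=\gamma/2 .
\end{equation}

Give edge $e$ the weight $w_ez_e/\alpha_e$. If $x^TLx=0$, then $x^TL'x=0$. Otherwise scale $x$ so that $x^TLx=1$, and let $X=L^{1/2}xx^TL^{1/2}$. Then $\|X\|_F=1$ and
\[
x^TL'x-1=\frac\eps t\sum_e(z_e-\alpha_e)\ip X{U_e}.
\]
By \eqref{eq:tail} with $\theta=(X,0)$, the error exceeds $\eps$ with probability at most $\gamma/2$. The number of edges is at most $\sum_ez_e$. By \eqref{eq:tail} with $\theta=(0,1)$, this sum exceeds $nt/\eps+t$ with probability at most $\gamma/2$, and in that event we output the empty graph.
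\end{proof}

\subsection{A Matching Lower Bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:graph}]
Let $t_0=\lfloor\log_4(1/(2\gamma))\rfloor\ge1$, and put
\[
D=\Big\lfloor\min\Big\{\frac{\sqrt{t_0}}{28\eps},\ \frac1{(28\eps)^2},\ \frac n2\Big\}\Big\rfloor,\qquad t=\min\{t_0,D\}.
\]
If $D=0$ then $\kappa=O(1)$. In that case take a matching with $\lfloor n/2\rfloor$ edges. Each matched vertex must be non-isolated in the sketch with probability at least $9/10$, which forces $\Omega(n)$ edges.

Otherwise $D=\Omega(\kappa)$, $1\le t\le D$ and $28\eps D\le\sqrt t$. Let $G$ consist of $\lfloor n/(2D)\rfloor$ disjoint copies of $K_{D,D}$ and some isolated vertices. Let $G'$ be the random sketch, with weights $w'$. Fix $t$-element sets $X$ and $Y$ on opposite sides of one copy. Since $4^t\gamma\le1/2$, with probability at least $1/2$ the cuts of all subsets of $X\cup Y$ are preserved within $1\pm\eps$. Assume that this happens.

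Let $M$ be the $X\times Y$ matrix with entries $w'_{uv}-1$. In any graph, twice the weight between disjoint sets $X'$ and $Y'$ equals $\cut(X')+\cut(Y')-\cut(X'\cup Y')$. For $X'\subseteq X$ and $Y'\subseteq Y$, these three cuts have total value at most $4tD$ in $G$. Hence $|\one_{X'}^TM\one_{Y'}|\le2\eps tD$. Splitting sign vectors into positive and negative parts gives $\|Ms\|_1\le8\eps tD$ for every $s\in\{\pm1\}^Y$.

Let $z_u\le t$ be the number of vertices of $Y$ that are not adjacent to $u\in X$ in $G'$. Row $u$ of $M$ has norm at least $\sqrt{z_u}\ge z_u/\sqrt t$. For uniformly random signs $s$, Khintchine's inequality gives $\E|\ip vs|\ge\|v\|/\sqrt3$ for every $v$. Therefore
\[
\frac1{\sqrt{3t}}\sum_{u\in X}z_u\le\E_s\|Ms\|_1\le8\eps tD,
\qquad\text{so}\qquad\sum_{u\in X}z_u\le14\eps t^{3/2}D\le\frac{t^2}2 .
\]
Thus $G'$ has at least $t^2/4$ edges between $X$ and $Y$ in expectation. Averaging over all choices of $X$ and $Y$ gives at least $D^2/4$ edges in each copy, and at least $nD/16=\Omega(n\kappa)$ in total.
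\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{AALO} V.~L. Alev, N.~Anari, L.~C. Lau and S.~Oveis Gharan. Graph clustering using effective resistance. ITCS 2018.
\bibitem{AK} N.~Alon and B.~Klartag. Optimal compression of approximate inner products and dimension reduction. FOCS 2017.
\bibitem{ACK} A.~Andoni, J.~Chen, R.~Krauthgamer, B.~Qin, D.~P. Woodruff and Q.~Zhang. On sketching quadratic forms. ITCS 2016. Full version: arXiv:1511.06099.
\bibitem{BDGL} N.~Bansal, D.~Dadush, S.~Garg and S.~Lovett. The Gram--Schmidt walk: a cure for the Banaszczyk blues. STOC 2018.
\bibitem{BSS} J.~Batson, D.~A. Spielman and N.~Srivastava. Twice-Ramanujan sparsifiers. SIAM J. Comput. 41(6), 2012.
\bibitem{Bloom} B.~H. Bloom. Space/time trade-offs in hash coding with allowable errors. Commun. ACM 13(7), 1970.
\bibitem{CKST} C.~Carlson, A.~Kolla, N.~Srivastava and L.~Trevisan. Optimal lower bounds for sketching graph cuts. SODA 2019. arXiv:1712.10261.
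\bibitem{CCF} M.~Charikar, K.~Chen and M.~Farach-Colton. Finding frequent items in data streams. ICALP 2002.
\bibitem{CGP} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani and J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018. arXiv:1805.12051.
\bibitem{DGGP} D.~Durfee, Y.~Gao, G.~Goranci and R.~Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019.
\bibitem{Giles} M.~B. Giles. Multilevel Monte Carlo path simulation. Oper. Res. 56(3), 2008.
\bibitem{JSSTZ} A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian and Y.~Zhao. Eulerian graph sparsification by effective resistance decomposition. SODA 2025. arXiv:2408.10172.
\bibitem{JS} A.~Jambulapati and A.~Sidford. Efficient $\tilde O(n/\eps)$ spectral sketches for the Laplacian and its pseudoinverse. SODA 2018. arXiv:1711.00571.
\bibitem{LWZ} L.~C. Lau, R.~Wang and H.~Zhou. Spectral sparsification by deterministic discrepancy walk. SOSA 2025. arXiv:2408.06146.
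\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{MMMW} R.~A. Meyer, C.~Musco, C.~Musco and D.~P. Woodruff. Hutch++: optimal stochastic trace estimation. SOSA 2021.
\bibitem{PSZZ} R.~Peng, S.~Sachdeva, P.~Zhang and Y.~Zhao. Nested effective resistance partitions and Eulerian sparsification. arXiv:2612.03239, 2026.
\bibitem{RR} V.~Reis and T.~Rothvoss. Linear size sparsifier and the geometry of the operator norm ball. SODA 2020.
\bibitem{SRS} A.~Schild, S.~Rao and N.~Srivastava. Localization of electrical flows. SODA 2018.
\bibitem{SS} D.~A. Spielman and N.~Srivastava. Graph sparsification by effective resistances. SIAM J. Comput. 40(6), 2011.
\end{thebibliography}
}
\end{document}
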